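\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title{Nodal quartic threefolds and the Hodge index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{We work over ${\mathbb C}$. Surfaces are reduced and irreducible, with arbitrary singularities.}

\begin{abstract}
Cheltsov proved that a nodal quartic 3-fold is $\QQ$-factorial if it has
at most $8$ nodes, or if it has $9$ nodes and contains no plane. We deduce
this directly from the Hodge index theorem for surfaces. The proof uses
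neither the defect formula nor any information on the position of the
nodes. Two more paragraphs give Shramov's extension to $12$ nodes.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Let $X\subset\PP^4$ be a quartic 3-fold that is nodal, i.e. has no
singularities other than ordinary double points. It is called
$\QQ$-factorial if every Weil divisor on it has a non-zero multiple that
is Cartier. The interest of this property comes from the following result
(see \cite{IsMa71}, \cite{Pu88}, \cite{Me04}).

\begin{theorem}
\label{theorem:Mella}
If $X$ is $\QQ$-factorial, then it is not rational.
\end{theorem}

Our purpose is to give a simple proof of the following theorem of Cheltsov
\cite{Ch06}.

\begin{theorem}
\label{theorem:main}
If $X$ has at most $8$ nodes, then it is $\QQ$-factorial.
\end{theorem}

\begin{corollary}
A rational nodal quartic 3-fold has at least $9$ nodes.
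\end{corollary}

The number $8$ in Theorem~\ref{theorem:main} is the best possible.

\begin{example}
Let $f$ and $h$ be general cubic forms in $x_0,\ldots,x_4$. The quartic
$x_0f+x_1h=0$ has $9$ nodes, at the points $x_0=x_1=f=h=0$, and the plane
$x_0=x_1=0$ is not $\QQ$-Cartier on it.
\end{example}

The same proof gives the second factoriality theorem of \cite{Ch06}.

\begin{theorem}
\label{theorem:second}
If $X$ has $9$ nodes, then it is $\QQ$-factorial exactly when it contains
no plane.
\end{theorem}

All earlier proofs known to us have two parts. The first is the defect
formula, which comes from the cohomology of nodal hypersurfaces (see
\cite{Cl83}, \cite{We87}, \cite{Di90}, \cite{Cy01}). It implies that $X$ is
$\QQ$-factorial if and only if its nodes impose independent conditions on
cubic forms. The second part verifies this independence. In \cite{Ch06}
it is done by going through the configurations of nodes in a plane, in a
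hyperplane and in $\PP^4$. The shortest versions are Shramov's \cite{Sh07},
which bounds the number of nodes on lines and planes and applies a theorem
of Eisenbud and Koh \cite{EiKo89}, and Kloosterman's \cite{Kl22}, which
applies the theorems of Macaulay and Gotzmann to a Gorenstein quotient of
the coordinate ring of the nodes. The latter proof, like the earlier one in
\cite{Ch10a} and \cite{Ch10b}, works for hypersurfaces of any degree.

Our proof is specific to quartics, and it needs neither part. A surface
$S\subset X$ has a local class $m_i\in{\mathbb Z}$ at each node $p_i$, and
it is Cartier when all $m_i$ vanish. One intersection computation, together
with the Hodge index theorem, gives
$$
\sum m_i^2=e^2+8-8g
\qquad\text{and}\qquad
\sum \mult_{p_i}(G)\,m_i^2\le\frac{\deg G}{2}\sum m_i^2 .
$$
Here $e$ and $g$ are the degree and the sectional genus of $S$, and $G$ is
any hypersurface that cuts $X$ in Cartier surfaces. If there are at most
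$10$ nodes, some quadric passes through all of them and is singular at a
prescribed one. Such a quadric violates the inequality. It is an admissible
choice of $G$ unless $X$ contains a non-Cartier surface of degree at most
$4$, and the same two formulas deal with these surfaces in a few lines.

The case of equality in the Hodge index theorem yields the main result of
\cite{Sh07}. Its original proof requires in addition a theorem of Bese and
a study of points on quadric surfaces.

\begin{theorem}
\label{theorem:Shramov}
If $X$ has at most $12$ nodes and is not $\QQ$-factorial, then either it
contains a plane, or it has $12$ nodes and contains a quadric surface.
\end{theorem}

\begin{remark}
For smooth $S$, the first formula above counts the nodes of $X$ lying on
$S$, and it is a classical consequence of the self-intersection formula
(cf. \cite{ElPe89}). Sharp bounds for the number of nodes in the presence
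of a \emph{smooth} non-Cartier surface are due to Ciliberto and Di Gennaro
\cite{CiGe04}; see also \cite{Sa05}. The blow up of $\PP^4$ used below
appears in \cite{PRS14}, where factoriality is deduced from the Lefschetz
theorem when the proper transform of the hypersurface is ample. What we add
is the weighted inequality, which needs no smoothness or ampleness, and its
application to a non-Cartier surface of least degree.
\end{remark}

Section~\ref{section:main} contains the whole proof of
Theorems~\ref{theorem:main} and \ref{theorem:second}. The other two
sections are complements. Section~\ref{section:Shramov} proves
Theorem~\ref{theorem:Shramov}, and Section~\ref{section:cubics} shortens
the traditional route for a reader who takes the defect formula for
granted. The non-rationality results of \cite{Ch06} for
non-$\QQ$-factorial quartics are a separate matter and are not treated here.

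\section{The proof of Theorems~\ref{theorem:main} and \ref{theorem:second}}
\label{section:main}

Besides basic intersection theory and the theorem on formal functions, we
use two textbook facts.
\begin{itemize}
\item \emph{The Hodge index theorem} (see \cite[V.1.9 and V.1.9.1]{Ha77}).
If $A$ and $B$ are $\QQ$-divisors on a smooth projective surface with
$A^2>0$ and $A\cdot B=0$, then $B^2\le0$, and equality holds only if $B$ is
numerically trivial.
\item \emph{Curves of low degree} (see \cite[18.10]{Ha92} and
\cite[Chapter 3]{Ha82}). A general hyperplane section of a surface spanning
$\PP^4$ is an integral curve spanning $\PP^3$. If such a curve has degree
$e\in\{3,4\}$, then its arithmetic genus is at most $e-3$.
\end{itemize}

Let $p_1,\ldots,p_n$ be the nodes of $X$. Let $U\to\PP^4$ be their blow up,
$F_i\cong\PP^3$ the exceptional divisors, and $H$ the pull back of a
hyperplane. The proper transform $V\subset U$ of $X$ is smooth, and
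$V\sim4H-2\sum F_i$. The exceptional divisors of $\pi\colon V\to X$ are
the smooth quadrics $E_i=V\cap F_i\cong\PP^1\times\PP^1$, and
$E_i\vert_{E_i}$ has bidegree $(-1,-1)$.

For a Weil divisor $S$ on $X$, let $\tilde S$ be its proper transform on
$V$, let $(a_i,b_i)$ be the bidegree of $\tilde S\vert_{E_i}$, and put
$$
m_i=a_i-b_i .
$$
When $S$ is a surface, $\tilde S\vert_{E_i}$ is its projectivized tangent
cone at $p_i$. The following local fact is well known.

\begin{lemma}
\label{lemma:Cartier}
If $S$ is $\QQ$-Cartier, then all $m_i$ vanish. If all $m_i$ vanish, then
$S$ is Cartier.
\end{lemma}

\begin{proof}
If $rS$ is Cartier, then $\pi^*(rS)=r\tilde S+\sum c_iE_i$ is trivial on
$E_i$, so $ra_i=c_i=rb_i$. Conversely, if $a_i=b_i$, then
$\OO_V(\tilde S+a_iE_i)$ is trivial on $E_i$. A trivializing section lifts
to all infinitesimal neighbourhoods of $E_i$, because
$H^1(E_i,\OO(r,r))=0$ for $r\ge1$. By the theorem on formal functions
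\cite[III.11.1]{Ha77}, this line bundle is trivial over a neighbourhood of
$p_i$. Hence $S$ is principal near $p_i$.
\end{proof}

Now let $S\subset X$ be a surface of degree $e$, and let $g\ge0$ be the
arithmetic genus of its general hyperplane section. Put $N=\sum m_i^2$ and
consider the $\QQ$-divisor
$$
D=\tilde S-\frac e4H+\sum\frac{a_i+b_i}{2}E_i
$$
on $V$. The coefficients are chosen so that $D\cdot H^2=0$ and
$D\vert_{E_i}$ has bidegree $(m_i/2,-m_i/2)$. In particular,
$D\cdot E_i^2=0$ and $D^2\cdot E_i=-m_i^2/2$.

\begin{lemma}
\label{lemma:relation}
We have $2D\cdot H=\sum D\cdot E_i$ in $H^4(V,\QQ)$, and
\begin{equation}
\label{equation:norm}
N=-4D^2\cdot H=e^2+8-8g.
\end{equation}
\end{lemma}

\begin{proof}
Let $j\colon V\to U$ be the inclusion. The space $H^4(U,\QQ)$ is spanned by
$H^2$ and the classes $F_i^2$. The class $j_*D$ is orthogonal to all of
them, since $D\cdot H^2=D\cdot E_i^2=0$. Thus $j_*D=0$ by Poincar\'e
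duality, and
$$
0=j^*j_*D=D\cdot V\vert_V=D\cdot\Big(4H-2\sum E_i\Big).
$$
This is the first claim. Multiplying it by $D$ gives $4D^2\cdot H=-N$.
Finally, a general hyperplane section of $X$ is a smooth quartic surface,
on which $S$ cuts a curve $C$ with $C^2=2g-2$ by adjunction. Therefore
$D^2\cdot H=(C-\frac e4H)^2=2g-2-e^2/4$.
\end{proof}

\begin{corollary}
\label{corollary:plane}
A plane in $X$ is not $\QQ$-Cartier and forces $n\ge9$. A quadric surface
in $X$ forces $n\ge12$.
\end{corollary}

\begin{proof}
Here $g=0$, so $N=9$ or $N=12$ respectively, and Lemma~\ref{lemma:Cartier}
shows that the surface is not $\QQ$-Cartier. Each projectivized tangent
cone is empty, a line or a smooth conic. Hence $|m_i|\le1$ and $N\le n$.
\end{proof}

\begin{lemma}
\label{lemma:inequality}
Let $G\subset\PP^4$ be a hypersurface of degree $k$ not containing $X$, and
assume that every irreducible component of $X\cap G$ is Cartier on $X$. Then
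$$
\sum\mult_{p_i}(G)\,m_i^2\le\frac k2N.
$$
\end{lemma}

\begin{proof}
Write $G\vert_X=\sum c_TT$, where the $T$ are surfaces and $c_T>0$. By
Lemma~\ref{lemma:Cartier}, the bidegree of $\tilde T\vert_{E_i}$ has equal
entries, so $D\cdot E_i\cdot\tilde T=0$. Lemma~\ref{lemma:relation} then
gives $D\cdot H\cdot\tilde T=0$. Since $H^2\cdot\tilde T>0$, the Hodge
index theorem on a resolution of $\tilde T$ gives $D^2\cdot\tilde T\le0$.
Now $\sum c_T\tilde T\sim kH-\sum\nu_iE_i$ with $\nu_i\ge\mult_{p_i}(G)$,
and so
\begin{equation}
\label{equation:Hodge}
0\ge\sum c_T\,D^2\cdot\tilde T=-\frac k4N+\frac12\sum\nu_im_i^2 .
\end{equation}
The claim follows.
\end{proof}

\begin{proposition}
\label{proposition:ten}
If $n\le10$ and $X$ contains no plane, then every surface in $X$ is Cartier.
\end{proposition}

\begin{proof}
Otherwise, let $S$ be a non-Cartier surface of the least degree $e$. Then
$e\ge3$ by Corollary~\ref{corollary:plane}. Number the nodes so that
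$m_1^2\ge m_2^2\ge\cdots$, and put $m_i=0$ for $i>n$. By
Lemma~\ref{lemma:Cartier} we have $m_1\ne0$.

Lemma~\ref{lemma:inequality} applies to every $G\not\supset X$ of degree
$k<e/2$. Indeed, by Lemma~\ref{lemma:Cartier} the Cartier divisor
$G\vert_X$ cannot have exactly one non-Cartier component, and it cannot
have two or more because its degree is $4k<2e$.

Suppose $e\ge5$. Quadratic forms on $\PP^4$ have $15$ coefficients, and
$5+9<15$. So there is a quadric that is singular at $p_1$ and passes
through all other nodes. Lemma~\ref{lemma:inequality} gives $N+m_1^2\le N$,
a contradiction.

Suppose $e\in\{3,4\}$. All components of hyperplane sections of $X$ are
Cartier, so $S$ spans $\PP^4$. Hence $g\le e-3$, and $16\le N\le24$ by
\eqref{equation:norm}. Lemma~\ref{lemma:inequality} for a hyperplane
through the first four nodes (through all nodes if $n<4$) gives
$$
m_1^2+m_2^2+m_3^2+m_4^2\le N/2\le12 .
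$$
Thus $|m_i|\le1$ for $i\ge4$, while $\sum_{i\ge5}m_i^2\ge N/2\ge8$. This
requires $n\ge12$, a contradiction.
\end{proof}

Corollary~\ref{corollary:plane} and Proposition~\ref{proposition:ten}
together prove Theorems~\ref{theorem:main} and \ref{theorem:second}.

\section{The proof of Theorem~\ref{theorem:Shramov}}
\label{section:Shramov}

Let $n\le12$, and assume that $X$ is not $\QQ$-factorial. Choose $S$ and
number the nodes as in the proof of Proposition~\ref{proposition:ten}. By
Corollary~\ref{corollary:plane} it suffices to show that $e\le2$.

Suppose $e\in\{3,4\}$. We saw that $|m_i|\le1$ for $i\ge4$ and
$\sum_{i\ge5}m_i^2\ge N/2\ge8$. Hence $N=16$ and
$m_4^2=\cdots=m_{12}^2=1$. Then $m_1^2+m_2^2+m_3^2=7$, but $7$ is not a sum
of three squares.

Suppose $e\ge5$. The quadratic forms vanishing at all nodes make up a
vector space of dimension at least $3$. The linear part at $p_1$ of such a
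form is a linear form $\ell$ on $F_1$. The condition that $\ell$ is zero or
defines a tangent plane to $E_1$ is one homogeneous quadratic equation, so
it holds for some quadric $G$ through all nodes. For this $G$ the right
hand side of \eqref{equation:Hodge} is $\frac12\sum(\nu_i-1)m_i^2$, with
all $\nu_i\ge1$. Therefore $\nu_1=1$, and $D^2\cdot\tilde T=0$ for every
component $T$ of $X\cap G$. By the Hodge index theorem, $D$ is numerically
trivial on every $\tilde T$. On the other hand, $\ell\ne0$ because
$\nu_1=1$, so $\sum c_T\tilde T$ cuts two lines on $E_1$. The degrees of
$D$ on these lines are $\pm m_1/2\ne0$. This contradiction proves
Theorem~\ref{theorem:Shramov}.

\section{Nodes and cubic forms}
\label{section:cubics}

The independence statement on which the earlier proofs rest was not used
above. It also has a short proof. The first step is a standard inequality
for Cayley--Bacharach sets (see \cite{GKR93}), which plays the role of
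Gorenstein duality in \cite{Kl22}.

\begin{proposition}
If $n\le9$ and the nodes of $X$ impose dependent conditions on cubic forms,
then $n=9$ and $X$ contains a plane.
\end{proposition}

\begin{proof}
The finite set $\Sing(X)$ is cut out by cubics, so a line contains at most
$3$ nodes and a conic at most $6$. Represent the nodes by vectors, and let
$\sum_{p\in\Gamma}\lambda_pf(p)=0$ for all cubic forms $f$, where
$\emptyset\ne\Gamma\subseteq\Sing(X)$ and all $\lambda_p\ne0$. Let
$W_k\subseteq{\mathbb C}^\Gamma$ be the space of values of forms of degree
$k$, and let $h_k=\dim W_k$. The spaces $W_1$ and $W_2$ are orthogonal for
the non-degenerate form $\sum\lambda_pu_pv_p$, so $h_1+h_2\le|\Gamma|\le9$.

Take a linear form $\ell$ that vanishes at $h_1-1$ independent points of
$\Gamma$ but not on all of $\Gamma$. The points of $\Gamma$ where
$\ell\ne0$ impose dependent conditions on quadratic forms. So there are at
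least four of them, and they are not collinear. Thus $h_1\ge3$, and the
multiples of $\ell$ span a subspace of $W_2$ of dimension at least $3$.
This subspace vanishes at the $h_1-1$ chosen points, so $h_2\ge h_1+2$.

It follows that $h_1=3$ and $|\Gamma|\ge8$. Then $\Gamma$ spans a plane
$\Pi$ and lies on no conic, so $h_2=6$ and $|\Gamma|=9$. A reduced plane
quartic has at most $6$ singular points, and the singular points of a
non-reduced one lie on a conic. Hence $\Pi\subset X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch06} I.~Cheltsov, \emph{Nonrational nodal quartic threefolds},
Pacific J. Math. \textbf{226} (2006), 65--82; arXiv:math/0405150.

\bibitem{Ch10a} I.~Cheltsov, \emph{Factorial threefold hypersurfaces},
J. Algebraic Geom. \textbf{19} (2010), 781--791.

\bibitem{Ch10b} I.~Cheltsov, \emph{On a conjecture of Ciliberto},
Sb. Math. \textbf{201} (2010), 1069--1090.

\bibitem{CiGe04} C.~Ciliberto, V.~Di Gennaro, \emph{Factoriality of certain
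hypersurfaces of $\PP^4$ with ordinary double points}, Encyclopaedia Math.
Sci. \textbf{132}, Springer, 2004, 1--7.

\bibitem{Cl83} H.~Clemens, \emph{Double solids}, Adv. Math. \textbf{47}
(1983), 107--230.

\bibitem{Cy01} S.~Cynk, \emph{Defect of a nodal hypersurface}, Manuscripta
Math. \textbf{104} (2001), 325--331.

\bibitem{Di90} A.~Dimca, \emph{Betti numbers of hypersurfaces and defects
of linear systems}, Duke Math. J. \textbf{60} (1990), 285--298.

\bibitem{EiKo89} D.~Eisenbud, J.-H.~Koh, \emph{Remarks on points in a
projective space}, Math. Sci. Res. Inst. Publ. \textbf{15}, Springer, 1989,
157--172.

\bibitem{ElPe89} G.~Ellingsrud, C.~Peskine, \emph{Sur les surfaces lisses
de $\PP_4$}, Invent. Math. \textbf{95} (1989), 1--11.

\bibitem{GKR93} A.~Geramita, M.~Kreuzer, L.~Robbiano,
\emph{Cayley--Bacharach schemes and their canonical modules}, Trans. Amer.
Math. Soc. \textbf{339} (1993), 163--189.

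\bibitem{Ha82} J.~Harris, \emph{Curves in projective space}, with the
collaboration of D.~Eisenbud, Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem{Ha92} J.~Harris, \emph{Algebraic geometry: a first course},
Springer, 1992.

\bibitem{Ha77} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{IsMa71} V.~Iskovskikh, Yu.~Manin, \emph{Three-dimensional quartics
and counterexamples to the L\"uroth problem}, Mat. Sb. \textbf{86} (1971),
140--166.

\bibitem{Kl22} R.~Kloosterman, \emph{Maximal families of nodal varieties
with defect}, Math. Z. \textbf{300} (2022), 1141--1156; arXiv:1310.0227.

\bibitem{Me04} M.~Mella, \emph{Birational geometry of quartic 3-folds II:
the importance of being $\QQ$-factorial}, Math. Ann. \textbf{330} (2004),
107--126.

\bibitem{PRS14} F.~Polizzi, A.~Rapagnetta, P.~Sabatino, \emph{On
factoriality of threefolds with isolated singularities}, Michigan Math. J.
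\textbf{63} (2014), 781--801; arXiv:1305.4371.

\bibitem{Pu88} A.~Pukhlikov, \emph{Birational automorphisms of a
three-dimensional quartic with a simple singularity}, Mat. Sb. \textbf{135}
(1988), 472--496.

\bibitem{Sa05} P.~Sabatino, \emph{Some remarks on factoriality of certain
hypersurfaces in $\PP^4$}, Arch. Math. \textbf{84} (2005), 233--238.

\bibitem{Sh07} C.~Shramov, \emph{$\QQ$-factorial quartic threefolds},
Sb. Math. \textbf{198} (2007), 1165--1174; arXiv:math/0701459.

\bibitem{We87} J.~Werner, \emph{Kleine Aufl\"osungen spezieller
dreidimensionaler Variet\"aten}, Bonner Math. Schriften \textbf{186}, 1987.

\end{thebibliography}

\end{document}
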